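\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem} \setlist{wide, labelindent=0pt}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remarks}[equation]{Remarks}

\renewcommand{\phi}{\varphi}
\let\epsilon\varepsilon
\newcommand{\K}{\operatorname{K}}
\newcommand{\Ad}{\operatorname{L}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\cat}{\mathsf{C}}
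\newcommand{\bra}[1]{{\langle{#1}\vert}}
\newcommand{\ket}[1]{{\vert{#1}\rangle}}
\newcommand{\ip}[2]{\langle{#1}\,\vert\,{#2}\rangle}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\LAdj}{\operatorname{LAdj}}

\title{Frobenius correspondences and lax local adjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crisp showed that local adjunctions of $C^*$-correspondences are classified by Frobenius $C^*$-algebras. We remove the invertibility hypothesis from one side of this classification, and the involution, $C^*$-norm, counit and approximate identity from the other. Crisp's theorem is recovered with weaker hypotheses and an optimal constant. We also answer his question about $2$-categories in the negative: if every local adjunction becomes a two-sided adjunction in a bicategory receiving the $C^*$-correspondences and their adjointable maps, then some correspondences that are not locally adjoint become adjoint as well.
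\end{abstract}

\section{Introduction}

Morita showed that Frobenius extensions of rings are the algebraic counterpart of two-sided adjunctions between module categories \cite{Morita}, and this principle is now known to hold in great generality \cite{Lauda,HK}. For $C^*$-algebras the relevant functors are the tensor products with $C^*$-correspondences. Kajiwara, Pinzari and Watatani characterised those that have adjoints by a finite-index condition \cite{KPW}. Clare, Crisp and Higson \cite{CCH} introduced the more flexible notion of a \emph{local adjunction} between correspondences ${}_AF_B$ and ${}_BE_A$, which amounts to a natural family of isomorphisms between spaces of compact operators,
\begin{equation}\label{eq:intro}
\K_A(X\otimes_BE,\,Y)\longrightarrow \K_B(X,\,Y\otimes_AF).
\end{equation}

Crisp proved the analogue of Morita's theorem in this setting \cite[Theorems 4.2 \& 5.2]{Crisp}: up to isomorphism, local adjunctions over $A$ are the same thing as \emph{Frobenius $C^*$-algebras} over $A$. These are $C^*$-algebras $C$ with an action of $A$ and a positive bimodule map $\epsilon:C\to A$, subject to a nondegeneracy condition and to the existence of a bounded approximate identity in the Haagerup tensor product $C\otimes^{\h}_AC$. Chen, Hern\'andez Palomares, Jones and Penneys \cite{CHJP} proved a related result in which the $C^*$-algebra is constructed rather than given: a Q-system in the category of correspondences over a unital $C^*$-algebra is realised by a $C^*$-algebra. A Q-system has an adjointable unit and an adjointable multiplication, and so this result does not reach examples such as branched coverings. Both theorems concern finite index only.

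In this paper we prove a classification theorem that has no finite-index hypothesis. On one side we place the \emph{lax local adjunctions}, which give natural maps \eqref{eq:intro} that need not be injective or surjective. On the other we place the \emph{Frobenius correspondences}: correspondences from $A$ to $A$ with a bounded associative multiplication that has dense range and satisfies a form of the Frobenius law. No unit, counit, involution or $C^*$-norm is assumed, and the multiplication need not be adjointable. Our main result, Theorem \ref{thm:main}, is a bijection between the isomorphism classes of full lax local adjunctions and those of Frobenius correspondences. The bijection preserves norms, and it identifies the Hilbert $B$-modules with the modules over the Frobenius correspondence.

Crisp's theorem is the invertible case. We show that a Frobenius correspondence comes from a local adjunction exactly when it has a bounded approximate identity, and that the $C^*$-algebra structure and the positive map $\epsilon$ then exist automatically (Theorem \ref{thm:unital}). Several of the hypotheses in \cite{Crisp} turn out to be redundant: the nondegeneracy condition, the two-sidedness of the approximate identity in $C\otimes^{\h}_AC$, and one of the two complete boundedness conditions in the definition of a local adjunction. The main estimate of that paper is replaced by an equality (Theorem \ref{thm:sharp}).

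Frobenius algebras without units have been considered before, in Hilbert spaces by Abramsky and Heunen \cite{AH}, and in general higher categories by Gaiotto and Johnson-Freyd \cite{GJF}. Poinsot determined the commutative ones in Hilbert spaces, and noted that semisimplicity fails without commutativity \cite{Poinsot}. The case $A=\CC$ of our theorem gives the structure of all of them (Corollary \ref{cor:hilb}). A different route to infinite index, which keeps the unit and uses infinite sums of dualisable objects, is taken for conformal nets in \cite{Xu}.

Finally, Crisp asked in \cite[Section 1]{Crisp} whether his theorem is an instance of the general $2$-categorical one. Is there a $2$-category whose equivalences are the Morita equivalences, and whose two-sided (or dagger) adjunctions are the local adjunctions? Theorem \ref{thm:nogo} shows that there is not. Our only assumption is that the adjointable bimodule maps give $2$-morphisms; the $2$-category need not be linear or carry an involution. The theorem does not address structures more general than bicategories, which the question also allows.

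\paragraph*{Plan of the paper.} Frobenius correspondences are defined in Section \ref{sec:def}. Section \ref{sec:to-frob} collects the background that we need and attaches a Frobenius correspondence to each full lax local adjunction. Section \ref{sec:to-ladj} goes in the other direction, and Section \ref{sec:isos} proves that the two constructions are mutually inverse. Section \ref{sec:unital} treats the invertible case, and Section \ref{sec:nogo} the question about $2$-categories.

\section{Frobenius $C^*$-algebras and correspondences}\label{sec:def}

Hilbert modules are right modules, and $\Ad_A$ and $\K_A$ denote the adjointable and the compact operators; we also write $\Ad_A$ for the category of Hilbert $A$-modules. A \emph{correspondence} ${}_AF_B$ is a Hilbert $B$-module with a nondegenerate $*$-homomorphism $\eta_F:A\to\Ad_B(F)$. The symbols $\otimes_A$ and $\otimes^{\h}_A$ denote the interior and the Haagerup tensor product, and a bar denotes closed linear span. We start from the following definition.

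\begin{definition}[{\cite[Definition 2.2]{Crisp}}]\label{def:crisp}
Let $A$ and $C$ be $C^*$-algebras, $\eta:A\to\M(C)$ a $*$-homomorphism, and $\epsilon:C\to A$ a positive $A$-bimodule map. Give $C\otimes^{\h}_AC$ the product $(c_1\otimes c_2)(c_3\otimes c_4)=c_1\epsilon(c_2c_3)\otimes c_4$. Then $C$ is a \emph{Frobenius $C^*$-algebra over $A$} if
\begin{enumerate}[\rm(1)]
\item $C\otimes^{\h}_AC$ has a bounded approximate identity; and
\item $C=\eta\big(\overline{\epsilon(C)}\big)C$.
\end{enumerate}
\end{definition}

Our replacement retains only the multiplication.

\begin{definition}\label{def:frob}
A \emph{Frobenius correspondence over $A$} is a correspondence ${}_AQ_A$ with a bounded $A$-bimodule map $m:Q\otimes_AQ\to Q$, written $x\otimes y\mapsto xy$, such that
\begin{enumerate}[\rm(1)]
\item $m$ is associative and has dense range; and
\item each operator $\ell_x:y\mapsto xy$ is adjointable, and $\ell_x^*(yz)=(\ell_x^*y)z$ for all $x,y,z\in Q$.
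\end{enumerate}
An \emph{isomorphism} of Frobenius correspondences is a multiplicative unitary bimodule map.
\end{definition}

\begin{definition}\label{def:module}
A \emph{$Q$-module} is a Hilbert $A$-module $Y$ with a bounded $A$-linear associative action $Y\otimes_AQ\to Y$ of dense range, such that each operator $\ell_y:Q\to Y$, $x\mapsto yx$, is adjointable and satisfies $\ell_y^*(y'x)=(\ell_y^*y')x$. We let $\Ad_Q(Y,Y')$ be the space of those $t\in\Ad_A(Y,Y')$ for which both $t$ and $t^*$ commute with the action of $Q$. This defines a $C^*$-category $\Ad_Q$.
\end{definition}

\begin{remarks}\label{rem:def}
\begin{enumerate}[\rm(1)]
\item If $m$ is adjointable, then condition (2) of Definition \ref{def:frob} is the usual Frobenius law $m^*m=(\id\otimes m)(m^*\otimes\id)$. Indeed, $\ell_x=mt_x$ where $t_xy=x\otimes y$. The operators $t_x^*$ separate the points of $Q\otimes_AQ$, and applying $t_x^*$ to the two sides of the law, evaluated at $y\otimes z$, gives $\ell_x^*(yz)$ and $(\ell_x^*y)z$. In particular Q-systems are Frobenius correspondences.
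\item A Frobenius $C^*$-algebra, with the inner product $\epsilon(c_1^*c_2)$, is a Frobenius correspondence: see Section \ref{sec:unital}.
\item Let $p:S\to T$ be a local homeomorphism of locally compact Hausdorff spaces. Complete $C_c(S)$ in the $C_0(T)$-valued inner product $\ip{f}{g}(t)=\sum_{p(s)=t}\overline{f(s)}g(s)$. Pointwise multiplication is contractive on the tensor square, being restriction to the diagonal of $S\times_TS$, and $\ell_f^*=\ell_{\bar f}$. So we obtain a Frobenius correspondence. It has no bounded approximate identity if the fibres of $p$ are infinite or of unbounded size.
\item Let $v$ be a unit vector in a Hilbert space of dimension at least two. The product $xy=\ip{v}{x}y$ defines a Frobenius correspondence over $\CC$. It has a left identity but no right identity, so it admits no involution at all.
\end{enumerate}
\end{remarks}

\section{Frobenius correspondences from lax local adjunctions}\label{sec:to-frob}

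If $F$ and $E$ are adjoint bimodules over rings, then the product on $F\otimes_BE$ is defined by the counit $E\otimes_AF\to B$ alone. In this section we show that for $C^*$-correspondences such a pairing also suffices for the Frobenius law.

\subsection{Background on Hilbert $C^*$-modules and local adjunctions}

For an element $x$ of a Hilbert $A$-module $X$ we write $\ket{x}$ for the operator $a\mapsto xa$ and $\bra{x}$ for its adjoint, and we put $X^\star=\K_A(X,A)$. Matrices over $X$ and $X^\star$ are normed as operators. We use the following standard facts without further comment.

\begin{theorem}\label{thm:background}
\begin{enumerate}[\rm(1)]
\item A bounded module map $t$ between Hilbert modules is completely bounded, with $\|t\|_{\cb}=\|t\|$.
\item $X\otimes_AF=X\otimes^{\h}_AF$ completely isometrically. Hence bounded bimodule maps can be tensored, and $\|s\otimes t\|\le\|s\|\|t\|$.
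\item Composition gives a completely isometric isomorphism $X\otimes^{\h}_AX^\star\cong\K_A(X)$.
\item $\K_A(X)$ has an approximate identity consisting of contractions of the form $\sum_{i=1}^n\ket{u_i}\bra{u_i}$. Hence every positive compact operator is a limit of sums of operators $\ket{x}\bra{x}$.
\item If $\eta_F$ is injective then $t\mapsto t\otimes\id_F$ is isometric on $\Ad_A(X,X')$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[8.2.2, 8.2.11 \& 8.2.15]{BLM} for (1)--(3), \cite[Section 1]{KPW} for (4), and \cite[Chapter 4]{Lance} for (5).
\end{proof}

The next lemma is proved by a familiar rescaling argument, used for instance in the proof of \cite[Theorem 1]{FK}.

\begin{lemma}\label{lem:cb}
Let $E$ be a Hilbert $A$-module, ${}_AF_B$ a correspondence, and $G$ a Hilbert $B$-module. Let $T:E\to\Ad_B(F,G)$ be linear, with $T(ea)=T(e)\eta_F(a)$. Then $T$ is completely bounded if and only if $e\otimes f\mapsto T(e)f$ extends to a bounded map $\widehat T:E\otimes_AF\to G$, and in that case $\|\widehat T\|=\|T\|_{\cb}$.
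\end{lemma}

\begin{proof}
Suppose that $T$ is completely bounded. Let $e=(e_1,\dots,e_n)$ be a row over $E$, and put $g=[\ip{e_i}{e_j}]$. For $\delta>0$ the row $e(g+\delta)^{-1/2}$ has norm at most $1$, so $T(e)^*T(e)\le\|T\|_{\cb}^2(\eta_F(g)+\delta)$ in $\Ad_B(F^n)$. Letting $\delta\to0$ and evaluating at $(f_1,\dots,f_n)$ gives $\|\sum T(e_i)f_i\|\le\|T\|_{\cb}\|\sum e_i\otimes f_i\|$.

Conversely, suppose that $\widehat T$ is bounded. For $[e_{ij}]\in M_n(E)$ the operator $[T(e_{ij})]$ is the composite of the map $F^n\to(E\otimes_AF)^n$, $(f_j)\mapsto(\sum_je_{ij}\otimes f_j)$, which has norm at most $\|[e_{ij}]\|$, with $\widehat T^{\oplus n}$, which has norm $\|\widehat T\|$.
\end{proof}

A conjugate-linear map $\psi:E\to F$ is called completely bounded if the linear map $E\to F^\star$, $e\mapsto\bra{\psi(e)}$, is completely bounded, and $\|\psi\|_{\cb}$ denotes the completely bounded norm of the latter.

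\begin{definition}\label{def:lax}
A \emph{lax local adjunction over $A$} consists of a $C^*$-algebra $B$, correspondences ${}_AF_B$ and ${}_BE_A$, and a completely bounded conjugate-linear map $\psi:E\to F$ with $\psi(bea)=a^*\psi(e)b^*$. It is \emph{full} if $\overline{\ip{\psi(E)}{F}}=B$.
\end{definition}

\begin{remarks}
\begin{enumerate}[\rm(1)]
\item A \emph{local adjunction} $\phi:F\to E$, in the sense of \cite[Definition 3.3]{Crisp}, is a completely bounded inverse to such a map $\psi$. In general $\psi$ defines natural maps \eqref{eq:intro} by the formula $\ket{y}\bra{x\otimes e}\mapsto\ket{y\otimes\psi(e)}\bra{x}$.
\item For local adjunctions fullness is only a normalisation. Replacing $B$ by its ideal $\overline{\ip{F}{F}}$ makes a local adjunction full, and does not change its isomorphism class in the sense of \cite[Definition 5.1]{Crisp}.
\end{enumerate}
\end{remarks}

\begin{lemma}\label{lem:pairing}
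Let $\psi:E\to F$ be a lax local adjunction.
\begin{enumerate}[\rm(1)]
\item The formula $\pi(e\otimes f)=\ip{\psi(e)}{f}$ defines a $B$-bimodule map $E\otimes_AF\to B$ of norm $\|\psi\|_{\cb}$.
\item The formula $\theta(\ket{e}\bra{e'})=\ip{\psi(e)}{\psi(e')}$ defines a positive $B$-bimodule map $\K_A(E)\to B$.
\item If $\psi$ is full then $\eta_E$ is injective, and $\overline{\psi(E)}$ is a full Hilbert $B$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Lemma \ref{lem:cb} with $T(e)=\bra{\psi(e)}$. For (2), the map $E^\star\to F$, $\bra{e'}\mapsto\psi(e')$, is completely bounded and left $A$-linear. So $\theta$ is the composite of bounded maps $E\otimes^{\h}_AE^\star\to E\otimes_AF\to B$, and it is positive by Theorem \ref{thm:background}(4). For (3), if $bE=0$ then $b\ip{\psi(e)}{f}=\ip{\psi(be)}{f}=0$ for all $e$ and $f$, and so $b=0$. The space $G=\overline{\psi(E)}$ is a closed $B$-submodule of $F$. Since $G=\overline{G\ip{G}{G}}$, we have $B=\overline{\ip{G}{F}}\subseteq\overline{\ip{G}{G}}$.
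\end{proof}

\subsection{Frobenius correspondences from lax local adjunctions}

\begin{proposition}\label{prop:to-frob}
Let $\psi:E\to F$ be a full lax local adjunction over $A$, and let $Q=F\otimes_BE$. For each Hilbert $B$-module $X$ put
\begin{equation}\label{eq:product}
(\xi\otimes e)(f\otimes e')\coloneqq\xi\otimes\ip{\psi(e)}{f}e'\qquad(\xi\in X,\ f\in F,\ e,e'\in E).
\end{equation}
For $X=F$ this makes $Q$ a Frobenius correspondence, denoted $\Frob(\psi)$, with $\|m\|\le\|\psi\|_{\cb}$. For general $X$ it makes $X\mapsto X\otimes_BE$ a $*$-functor $\Ad_B\to\Ad_Q$.
\end{proposition}

\begin{proof}
The map \eqref{eq:product} is $\id_X\otimes\pi\otimes\id_E$. It has norm at most $\|\psi\|_{\cb}$, and it has dense range because $\pi$ does. It commutes with $t\otimes\id_E$ for every $t\in\Ad_B(X,X')$. Moreover
\begin{equation}\label{eq:ell}
\ell_{\xi\otimes e}=\ket{\xi}\bra{\psi(e)}\otimes\id_E.
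\end{equation}
Since $y\mapsto\ell_y$ is continuous and $k\mapsto k\otimes\id_E$ is isometric, every $\ell_y$ has the form $k\otimes\id_E$ with $k\in\K_B(F,X)$. So $\ell_y$ is adjointable, and both $\ell_y$ and $\ell_y^*$ commute with the action of $Q$. These two statements are the associative law and the Frobenius law.
\end{proof}

\section{Lax local adjunctions from Frobenius correspondences}\label{sec:to-ladj}

In algebra one recovers an adjunction from a Frobenius algebra $C$ by letting $C$ play all three of the roles $B$, $F$ and $E$, and the same is done in \cite{Crisp}. Remark \ref{rem:def}(4) shows that this cannot work here. We shall instead extract three different objects from the operators $\ell_x$. The use of left multiplication operators to produce a $C^*$-algebra is familiar from the unital theory \cite{Vicary,CHJP}.

\begin{theorem}\label{thm:to-ladj}
For each Frobenius correspondence $Q$ over $A$ there is a canonical full lax local adjunction $\LAdj(Q)$ over $A$ such that $Q\cong\Frob\LAdj(Q)$ and $\|\LAdj(Q)\|_{\cb}=\|m\|$.
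\end{theorem}

\subsection{Proof of Theorem \ref{thm:to-ladj}}

The correspondence $Q$ is itself a $Q$-module, and the $C^*$-algebra $\Ad_Q(Q)$ contains $\eta_Q(A)$. For every $Q$-module $Y$ the axioms say that $\ell_y\in\Ad_Q(Q,Y)$, and we have
\begin{equation}\label{eq:key}
t\ell_y=\ell_{ty}\quad\text{and}\quad\ell_{ya}=\ell_y\eta_Q(a)\qquad(t\in\Ad_Q(Y,Y'),\ a\in A).
\end{equation}
Let $\cX(Y)$ be the closure of $\{\ell_y\,|\,y\in Y\}$ in $\Ad_Q(Q,Y)$, and define
\[
F_Q\coloneqq\cX(Q),\qquad B_Q\coloneqq F_Q\cap F_Q^*,\qquad E_Q\coloneqq\overline{B_QQ}\subseteq Q.
\]
By \eqref{eq:key}, $F_Q$ is a closed left ideal in $\Ad_Q(Q)$. Therefore $B_Q$ is a $C^*$-algebra, and $E_Q$ is a correspondence from $B_Q$ to $A$.

\begin{lemma}\label{lem:X}
With the inner product $\ip{\xi}{\xi'}=\xi^*\xi'$, the assignment $Y\mapsto\cX(Y)$ is a $*$-functor $\Ad_Q\to\Ad_{B_Q}$. The module $F_Q$ is a correspondence from $A$ to $B_Q$, and $B_Q=\overline{F_Q^*F_Q}$.
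\end{lemma}

\begin{proof}
Let $\xi,\xi'\in\cX(Y)$. Taking $t=\xi$ in \eqref{eq:key} shows that $\xi F_Q\subseteq\cX(Y)$. Taking $t=\xi^*$ shows that $\xi^*\xi'\in F_Q$. The same holds for the adjoint $\xi'^*\xi$, so $\xi^*\xi'\in B_Q$. Thus $\cX(Y)$ is a Hilbert $B_Q$-module, and its matrix norms are the operator norms. A morphism $t$ acts by composition, with adjoint given by composition with $t^*$. The action of $A$ on $F_Q$ is nondegenerate because $\eta_Q(a)\ell_x=\ell_{ax}$. Finally $B_Q=\overline{B_Q^*B_Q}\subseteq\overline{F_Q^*F_Q}\subseteq B_Q$.
\end{proof}

\begin{lemma}\label{lem:psiQ}
The map $\psi_Q:E_Q\to F_Q$, $e\mapsto\ell_e^*$, is a full lax local adjunction, and $\|\psi_Q\|_{\cb}\le\|m\|$.
\end{lemma}

\begin{proof}
For $b\in B_Q$ and $x\in Q$ we have $\ell_{bx}=b\ell_x\in F_Q^*F_Q\subseteq B_Q$. Hence $\psi_Q$ takes its values in $B_Q\subseteq F_Q$. The identity $\psi_Q(bea)=a^*\psi_Q(e)b^*$ follows from \eqref{eq:key}. By Lemma \ref{lem:cb} the map $x\mapsto\ell_x$ has completely bounded norm $\|m\|$, which gives the estimate. The elements $\ip{\psi_Q(bx)}{f}=b\ell_xf$ have closed span $\overline{B_QF_QF_Q}\supseteq\overline{B_Q^3}=B_Q$, so $\psi_Q$ is full.
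\end{proof}

We put $\LAdj(Q)\coloneqq\psi_Q$.

\begin{lemma}\label{lem:U}
For each $Q$-module $Y$ the map $U_Y:\cX(Y)\otimes_{B_Q}E_Q\to Y$, $\xi\otimes e\mapsto\xi(e)$, is unitary and natural in $Y$. The map $U_Q$ is an isomorphism of Frobenius correspondences $\Frob(\psi_Q)\to Q$.
\end{lemma}

\begin{proof}
We have $\ip{\xi(e)}{\xi'(e')}=\ip{e}{\xi^*\xi'(e')}$, so $U_Y$ preserves inner products. Its range is $\overline{\cX(Y)B_QQ}=\overline{\cX(Y)Q}$, which equals $Y$ because the action has dense range. Naturality is clear, and it implies that $U_Q$ is left $A$-linear. By \eqref{eq:key},
\[
U_Q(f\otimes e)\,U_Q(f'\otimes e')=\ell_{f(e)}f'(e')=f\ell_ef'(e')=U_Q\big(f\otimes\ip{\psi_Q(e)}{f'}e'\big),
\]
so $U_Q$ is multiplicative.
\end{proof}

Proposition \ref{prop:to-frob} now supplies the reverse inequality $\|m\|\le\|\psi_Q\|_{\cb}$, and Theorem \ref{thm:to-ladj} is proved.

\section{Isomorphism of Frobenius correspondences and of lax local adjunctions}\label{sec:isos}

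Let $\psi':{}_{B'}E'_A\to{}_AF'_{B'}$ be a full lax local adjunction, and let ${}_{B'}G_B$ be a Morita equivalence, with inverse $G^\star$. The \emph{transport} of $\psi'$ along $G$ is the map
\[
\psi'_G:G^\star\otimes_{B'}E'\to F'\otimes_{B'}G,\qquad\bra{g}\otimes e\mapsto\psi'(e)\otimes g.
\]
Under the identification $(F'\otimes_{B'}G)^\star=G^\star\otimes^{\h}_{B'}F'^\star$, the linear map associated to $\psi'_G$ is $\id_{G^\star}$ tensored with the one associated to $\psi'$. So $\|\psi'_G\|_{\cb}\le\|\psi'\|_{\cb}$, and $\psi'_G$ has a completely bounded inverse if $\psi'$ does. We have
\[
\ip{\psi'_G(\bra{g_1}\otimes e)}{f\otimes g_2}=\big\langle g_1\,\big|\,\ip{\psi'(e)}{f}g_2\big\rangle.
\]
This shows that $\psi'_G$ is full, and that the canonical unitary $G\otimes_BG^\star\cong B'$ induces an isomorphism
\begin{equation}\label{eq:transport}
\Frob(\psi'_G)\cong\Frob(\psi').
\end{equation}
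The following extends \cite[Definition 5.1]{Crisp}.

\begin{definition}
An \emph{isomorphism} from $\psi'$ to a full lax local adjunction $\psi:{}_BE_A\to{}_AF_B$ consists of a Morita equivalence ${}_{B'}G_B$ and unitary bimodule maps $\alpha:F'\otimes_{B'}G\to F$ and $\beta:G^\star\otimes_{B'}E'\to E$ with $\psi\beta=\alpha\psi'_G$.
\end{definition}

Isomorphisms are composed by tensoring the Morita equivalences, and inverted by passing to $G^\star$. In particular isomorphic lax local adjunctions have the same completely bounded norm.

\begin{theorem}\label{thm:main}
Let $A$ be a $C^*$-algebra, and let $\psi:{}_BE_A\to{}_AF_B$ and $\psi'$ be full lax local adjunctions over $A$.
\begin{enumerate}[\rm(1)]
\item Every Frobenius correspondence $Q$ over $A$ is isomorphic to $\Frob\LAdj(Q)$.
\item $\psi\cong\LAdj\Frob(\psi)$.
\item $\psi\cong\psi'$ if and only if $\Frob(\psi)\cong\Frob(\psi')$.
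\item The multiplication of $Q=\Frob(\psi)$ has norm $\|\psi\|_{\cb}$, and $X\mapsto X\otimes_BE$ is a unitary equivalence of $C^*$-categories $\Ad_B\to\Ad_Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem \ref{thm:to-ladj}.

For (2), let $Q=\Frob(\psi)$ and $G=\overline{\psi(E)}\subseteq F$. By Lemma \ref{lem:pairing}(3) the module $G$ is full, and we may identify an operator $k\in\K_B(F,X)$ with $k\otimes\id_E$. Then \eqref{eq:ell} gives
\[
\cX(X\otimes_BE)=\overline{\ket{X}\bra{G}}\subseteq\K_B(F,X)
\]
for every Hilbert $B$-module $X$. In particular $F_Q=\overline{\ket{F}\bra{G}}$, and $B_Q=\overline{F_Q^*F_Q}=\overline{\ket{G}\bra{G}}$. Restriction to $G$ identifies this algebra with $\K_B(G)$, so $G$ is a Morita equivalence from $B_Q$ to $B$. Since $\overline{B_QF}=G$, the submodule $E_Q$ of $F\otimes_BE$ is $G\otimes_BE$. Define
\begin{align*}
\alpha_X&:\cX(X\otimes_BE)\otimes_{B_Q}G\to X,& k\otimes g&\mapsto k(g),\\
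\beta&:G^\star\otimes_{B_Q}E_Q\to E,& \bra{g}\otimes(g'\otimes e)&\mapsto\ip{g}{g'}e.
\end{align*}
These maps preserve inner products, and they are onto because $G$ is full. The unitary $\alpha_X$ is natural in $X$, and $\alpha_F$ and $\beta$ are bimodule maps. By \eqref{eq:ell} we have $\psi_Q(g'\otimes e)=\ket{\psi(e)}\bra{g'}$, and hence
\[
\alpha_F\big(\psi_Q(g'\otimes e)\otimes g\big)=\psi(e)\ip{g'}{g}=\psi\beta\big(\bra{g}\otimes(g'\otimes e)\big).
\]
So $(G,\alpha_F,\beta)$ is an isomorphism from $\psi_Q$ to $\psi$.

In (3), the forward implication follows from \eqref{eq:transport}. Conversely, an isomorphism of Frobenius correspondences carries the data $B_Q$, $F_Q$, $E_Q$, $\psi_Q$ of one to those of the other, and so (2) gives $\psi\cong\psi'$.

The equality of norms in (4) follows from (2) and Theorem \ref{thm:to-ladj}. We claim that $Y\mapsto\cX(Y)\otimes_{B_Q}G$ is inverse to $X\mapsto X\otimes_BE$. One composite is unitarily isomorphic to the identity via $\alpha_X$. For the other, Lemma \ref{lem:U} gives a natural unitary
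\[
\cX(Y)\otimes_{B_Q}G\otimes_BE\to Y,\qquad\xi\otimes g\otimes e\mapsto\xi(g\otimes e).
\]
It commutes with the action of $Q$ because each $\xi$ does.
\end{proof}

Part (4) is the counterpart of the Eilenberg--Moore construction by which Frobenius monads are split in \cite{Lauda,HK}.

\subsection{Frobenius structures on Hilbert spaces}

The next result is due to Poinsot \cite{Poinsot} when the multiplication is commutative.

\begin{corollary}\label{cor:hilb}
Let $Q$ be a Hilbert space, and let $m:Q\otimes Q\to Q$ be a bounded associative multiplication with $m^*m=(\id\otimes m)(m^*\otimes\id)$. Then $Q$ is an orthogonal direct sum of ideals
\[
Q\cong N\oplus\bigoplus_{i\in S}F_i\otimes E_i,
\]
where $N$ has the zero product, $F_i$ and $E_i$ are Hilbert spaces, and $F_i\otimes E_i$ has the product $(f\otimes e)(f'\otimes e')=\pi_i(e\otimes f')\,f\otimes e'$ for a nonzero functional $\pi_i$ on $E_i\otimes F_i$ of norm at most $\|m\|$.
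\end{corollary}

\begin{proof}
Let $Q_0=\overline{QQ}$ and $N=Q_0^\perp=\bigcap_x\ker\ell_x^*$. Take $y\in N$ and $z\in Q$. Then $\ell_x^*(yz)=(\ell_x^*y)z=0$ for all $x$, so $yz\in N\cap Q_0=0$. Also $\|zy\|^2=\ip{y}{(\ell_z^*z)y}=0$. So $N$ annihilates $Q$ on both sides, and $Q_0$ is a Frobenius correspondence over $\CC$.

Write $Q_0\cong\Frob(\psi)$ with $\psi:{}_BE_{\CC}\to{}_{\CC}F_B$ full. By Lemma \ref{lem:pairing} the map $\theta:\K(E)\to B$ has dense range. If $k=\ket{e}\bra{e'}$, then $b\mapsto b\theta(k)=\theta(\ket{be}\bra{e'})$ factors through the Hilbert space $E$, and so it is weakly compact. Thus all right multiplication operators on $B$ are weakly compact. A $C^*$-algebra with this property is a $c_0$-sum of algebras of compact operators \cite[4.7.20]{Dixmier}, and hence is Morita equivalent to some $c_0(S)$. After transport we may assume that $B=c_0(S)$. Cutting $F$, $E$ and $\pi$ by the minimal projections of $B$ gives the decomposition.
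\end{proof}

\section{Local adjunctions and approximate identities}\label{sec:unital}

We now locate Crisp's theorem inside Theorem \ref{thm:main}. We shall twice use the fact that a bounded left approximate identity in a $C^*$-algebra $D$ converges weak$^*$ to $1$ in $D^{**}$. This holds because every cluster point $u$ satisfies $ud=d$ for all $d\in D$.

Let $C$ be a $C^*$-algebra, $\eta:A\to\M(C)$ a $*$-homomorphism, possibly degenerate, and $\epsilon:C\to A$ a positive bimodule map. The identity $\sum a_i^*\epsilon(c_i^*c_j)a_j=\epsilon\big((\sum c_ia_i)^*(\sum c_ja_j)\big)$ shows that $\epsilon$ is completely positive. Let $C^\epsilon$ be the Hilbert $A$-module obtained from $C$ and the inner product $\epsilon(c_1^*c_2)$ by separation and completion. The canonical map $q:C\to C^\epsilon$ is completely bounded.

\begin{theorem}\label{thm:sharp}
For each $s>0$ the following are equivalent.
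\begin{enumerate}[\rm(a)]
\item $C\otimes^{\h}_AC$ has a left, or a right, approximate identity bounded by $s$.
\item The map $s\,\eta\epsilon-\id:C\to\M(C)$ is completely positive.
\item $q$ is bijective and $\|q^{-1}\|_{\cb}^2\le s$.
\item $C$ is a Frobenius $C^*$-algebra over $A$, and $C\otimes^{\h}_AC$ has a two-sided approximate identity bounded by $s$.
\end{enumerate}
\end{theorem}

In particular condition (2) of Definition \ref{def:crisp} is redundant. This was shown for unital $C$ in \cite[Remark 4.6]{Crisp}, and \cite[Lemma 4.7]{Crisp} bounds $\|q^{-1}\|_{\cb}$ in terms of both $s$ and $\|\epsilon\|$. The last step of our proof adapts the familiar relation between complete positivity and the norm of the index \cite{BDH,KPW}.

\begin{proof}
(b)$\Rightarrow$(c). For $c\in M_n(C)$ we have $c^*c\le s\,\eta\epsilon(c^*c)$, so $\|c\|^2\le s\|q(c)\|^2$. The range of $q$ is therefore closed as well as dense.

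(c)$\Rightarrow$(d). By Theorem \ref{thm:background}(3) the map
\[
\Theta:C\otimes^{\h}_AC\to\K_A(C^\epsilon),\qquad c\otimes d\mapsto\ket{q(c)}\bra{q(d^*)},
\]
is a bounded bijection with $\|\Theta^{-1}\|\le\|q^{-1}\|_{\cb}^2\le s$. It is multiplicative, so $\Theta^{-1}$ carries a contractive approximate identity to one bounded by $s$. Every Hilbert module is nondegenerate over the ideal generated by its inner products, so by Cohen factorisation $C=C\eta\big(\overline{\epsilon(C)}\big)$. Taking adjoints gives condition (2) of Definition \ref{def:crisp}.

The implication (d)$\Rightarrow$(a) is trivial.

(a)$\Rightarrow$(b). The map $c\otimes d\mapsto d^*\otimes c^*$ is an isometric involution on the algebra $C\otimes^{\h}_AC$, so we may assume that we have a left approximate identity $(x_\lambda)$. Let $\mu:C\otimes^{\h}_AC\to C$ be the multiplication map, which is contractive. Fix a row $c$ and a column $d$ of length $n$ over $C$. If $x=\sum u_i\otimes v_i$ for a finite row $u$ and column $v$, then $z=\mu\big(x\cdot\sum c_j\otimes d_j\big)$ equals $u\,\epsilon(vc)\,d$, and so
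\begin{equation}\label{eq:z}
z^*z\le\|u\|^2\,d^*\epsilon(vc)^*\epsilon(vc)\,d.
\end{equation}
As $x$ runs through a left approximate identity, $z$ tends to $cd$.

We first prove (b) with some constant. Approximating the $x_\lambda$ gives a left approximate identity of finite tensors with $\|u\|^2,\|v\|^2\le s+1$. The Kadison--Schwarz inequality gives $\epsilon(vc)^*\epsilon(vc)\le\|\epsilon\|\|v\|^2\epsilon(c^*c)$. So \eqref{eq:z} yields
\[
d^*c^*cd\le s'\,d^*\epsilon(c^*c)d,\qquad s'=(s+1)^2\|\epsilon\|.
\]
As $d$ is arbitrary, $c^*c\le s'\eta\epsilon(c^*c)$ in $M_n(\M(C))$. Every positive matrix over $C$ is a sum of matrices $c^*c$, so (b) holds with $s'$ in place of $s$. By the implications already proved, $q$ and $\Theta$ are isomorphisms.

Now consider $\nu=\mu\Theta^{-1}:\K_A(C^\epsilon)\to C$. It sends $\ket{q(w)}\bra{q(w)}$ to $ww^*$, so it is positive. For each state $\omega$ of $C$ we have
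\[
\|\omega\nu\|=\lim_\lambda\omega\nu(\Theta x_\lambda)=\lim_\lambda\omega\mu(x_\lambda)\le s.
\]
Let $k=\sum\ket{q(u_i)}\bra{q(u_i)}$ run through an approximate identity as in Theorem \ref{thm:background}(4), and take $x=\Theta^{-1}(k)$, so that $v=u^*$. Then $\|u\|^2=\|\nu(k)\|\le s$, while
\[
\epsilon(vc)^*\epsilon(vc)=\big[\ip{q(c_i)}{kq(c_j)}\big]\le\epsilon(c^*c).
\]
A second application of \eqref{eq:z} gives $c^*c\le s\,\eta\epsilon(c^*c)$.
\end{proof}

If $C$ is a Frobenius $C^*$-algebra, then left multiplication is a faithful $*$-representation of $C$ on $C^\epsilon$. So by Lemma \ref{lem:cb} the product of $C$ makes $C^\epsilon$ a Frobenius correspondence, with
\begin{equation}\label{eq:mq}
\|m\|=\|q^{-1}\|_{\cb}.
\end{equation}

\begin{theorem}\label{thm:unital}
Let $\psi:{}_BE_A\to{}_AF_B$ be a full lax local adjunction, and let $Q=\Frob(\psi)$. The following are equivalent.
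\begin{enumerate}[\rm(a)]
\item $\psi$ is the inverse of a local adjunction.
\item $\psi$ is bijective.
\item The algebra $Q$ has a bounded approximate identity.
\item $Q\cong C^\epsilon$ for a Frobenius $C^*$-algebra $C$ over $A$.
\end{enumerate}
In this case $C$ is unique up to isomorphism of Frobenius $C^*$-algebras, and the least bound for an approximate identity in $C\otimes^{\h}_AC$ is $\|\psi\|_{\cb}^2$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(d). Let $\phi=\psi^{-1}$. By \cite[Proposition 3.5]{Crisp}, $C=\K_B(F)$ is a Frobenius $C^*$-algebra for the map
\begin{equation}\label{eq:epsphi}
\epsilon(\ket{f}\bra{f'})=\ip{\phi(f)}{\phi(f')}.
\end{equation}
The map $\kappa:Q\to C$, $f\otimes e\mapsto\ket{f}\bra{\psi(e)}$, is a multiplicative bimodule map, and it is bijective by Theorem \ref{thm:background}(3). Since $\epsilon\big(\kappa(f\otimes e)^*\kappa(f'\otimes e')\big)=\big\langle e\,\big|\,\ip{f}{f'}e'\big\rangle$, the map $q\kappa$ is unitary.

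(d)$\Rightarrow$(c). Apply $q$ to a bounded approximate identity of $C$.

(c)$\Rightarrow$(a). By Theorem \ref{thm:main}(2) we may assume that $\psi=\psi_Q$. Let $(u_\lambda)$ be an approximate identity bounded by $r$. For $x\in M_n(Q)$ we have $x=\lim\ell_x(u_\lambda1_n)$, and so $\|x\|\le r\|\ell_x\|$. Thus $\ell:Q\to F_Q$ has a completely bounded inverse. Next, $F_Q=\overline{F_QB_Q}$ is a left ideal in the $C^*$-algebra $D=\overline{F_QF_Q^*}$, and $(\ell_{u_\lambda})$ is a bounded left approximate identity for $D$. For $d\in D$ the elements $d\ell_{u_\lambda}$ of $F_Q$ therefore converge weakly to $d$. So $F_Q=D$ is self-adjoint. It follows that $B_Q=F_Q$ and $E_Q=Q$, and that $\psi_Q:x\mapsto\ell_x^*$ has a completely bounded inverse.

Clearly (a) implies (b). For the converse we use \cite[Theorem 1]{FK}: if $P$ is a conditional expectation and $rP-\id$ is positive for some $r$, then $r'P-\id$ is completely positive for some $r'$. Assume (b), put $D=\K_A(E)$, and let $\theta:D\to B$ be as in Lemma \ref{lem:pairing}. By the open mapping theorem $\|e\|^2\le r\|\psi(e)\|^2$ for some $r>0$. If $k\in D$ is positive and $\|e\|\le1$, then $k\ge\ket{k^{1/2}e}\bra{k^{1/2}e}$, and so $r\|\theta(k)\|\ge\|k^{1/2}e\|^2$. Hence $\|k\|\le r\|\theta(k)\|$. Applying this to $hkh$, with $h=(\theta(k)+\delta)^{-1/2}$, and letting $\delta\to0$ gives $k\le r\,\eta_E\theta(k)$.

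Let $N\subseteq D^{**}$ be the weak$^*$ closure of $\eta_E(B)$, and let $T:D^{**}\to N$ be the normal extension of $\eta_E\theta$. This is a positive $N$-bimodule map, and $rT-\id$ is positive. So $z=T(1)$ is central in $N$, with $z\ge1/r$. Then $P=z^{-1}T$ is a conditional expectation, and $r\|z\|P-\id$ is positive. Choose $r'$ so that $r'P-\id$ is completely positive. Since $rT-P=(rz-1)P$ is completely positive, so is $rr'T-\id$. Applying this map to $\big[\sum_l\ket{e_{il}}\bra{e_{jl}}\big]$ gives
\[
\|[e_{ij}]\|^2\le rr'\,\big\|[\bra{\psi(e_{ij})}]\big\|^2
\]
for every matrix over $E$, which is (a).

For uniqueness, an isomorphism $C^\epsilon\to(C')^{\epsilon'}$ gives an isomorphism of algebras and of bimodules $\rho:C\to C'$. It preserves the involution because it is implemented by a unitary between faithful $*$-representations. It satisfies $\epsilon'\rho=\epsilon$ on products $c_1^*c_2$, and hence everywhere. The last assertion follows from Theorem \ref{thm:sharp}, \eqref{eq:mq} and Theorem \ref{thm:main}(4).
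\end{proof}

Thus the bijection of Theorem \ref{thm:main} restricts to that of \cite[Theorem 5.2]{Crisp}.

\section{Local adjunctions and $2$-categories}\label{sec:nogo}

Let $\Corr$ be the bicategory of $C^*$-algebras, correspondences and adjointable bimodule maps. Its adjunctions are those of \cite{KPW}, and the problem raised in \cite{Crisp} is to change the $2$-morphisms so that the adjunctions become exactly the local ones. We shall show that any enlargement which produces enough adjunctions produces too many.

\begin{theorem}\label{thm:nogo}
Let $\cat$ be a bicategory and $\iota:\Corr\to\cat$ a pseudofunctor. Suppose that $\iota F$ and $\iota E$ are two-sided adjoints whenever there is a local adjunction $F\to E$.
\begin{enumerate}[\rm(1)]
\item There are correspondences $F$ and $E$ from $C(S^2)$ to itself such that $\iota F$ and $\iota E$ are two-sided adjoints, although there is no local adjunction $F\to E$.
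\item Suppose also that, for correspondences ${}_AX_B$ and ${}_AY_B$, a $2$-morphism $\iota X\to\iota Y$ is determined by its horizontal composites with the $1$-morphisms $\iota H$, where ${}_BH_{\CC}$ runs over the Hilbert space representations of $B$. Then there are correspondences $F$ and $E$ such that $\iota F$ and $\iota E$ are two-sided adjoints, although $F$ has no local adjoint at all.
\end{enumerate}
\end{theorem}

Adjunctions in a dagger bicategory are two-sided, so the theorem applies to them too. The extra hypothesis in (2) holds whenever the $2$-morphisms of $\cat$ are natural transformations between the induced functors on representations.

\subsection{Idempotents attached to ideals}

We write horizontal composition in $\cat$ as $\otimes$, in the same order as in $\Corr$. We suppress $\iota$ and, as the coherence theorem for pseudofunctors permits, the constraint isomorphisms. An ideal $J$ of a $C^*$-algebra $D$ is regarded as a correspondence from $D$ to $D$, so that $J\otimes Z=JZ$. An idempotent $\chi$ \emph{splits through} $J$ if $\chi=ip$ with $pi=\id_J$.

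Let $\chi$ be an endomorphism in $\cat$ of the identity $1$-morphism $1_D$. By the interchange law the endomorphisms $\chi\otimes Z$ are natural in $Z$. Consequently
\begin{equation}\label{eq:absorb}
\text{if $a:G\to G$ factors through $Z$ and $\chi\otimes Z=\id$, then }(\chi\otimes G)a=a(\chi\otimes G)=a.
\end{equation}
The same holds with $\chi$ acting on the right.

\begin{lemma}\label{lem:chi}
For each ideal $J\subseteq D$ there is a unique endomorphism $\chi_J$ of $1_D$ in $\cat$ that factors through $J$ and satisfies $\chi_J\otimes J=J\otimes\chi_J=\id$. It is an idempotent that splits through $J$. Moreover $\chi_D=\id$ and $\chi_J\chi_{J'}=\chi_{J\cap J'}$; and if ${}_DG_{D'}$ is a correspondence and $J'\subseteq D'$ an ideal with $JG=GJ'$, then $\chi_J\otimes G=G\otimes\chi_{J'}$.
\end{lemma}

\begin{proof}
The involution is a local adjunction between $j={}_DJ_J$ and $r={}_JJ_D$, and we have $j\otimes r=J$ and $r\otimes j\cong1_J$. So in $\cat$ there is an adjunction with unit $1_J\to r\otimes j$ and counit $i:J\to1_D$, and another with unit $p:1_D\to J$ and counit $r\otimes j\to1_J$.

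We argue as in \cite[Lemma A1.1.1]{Johnstone}. The first adjunction makes $r\otimes j$ a monad. When this structure is transported to $1_J$, the multiplication is a left inverse to the unit. The endomorphisms of $1_J$ commute, so the unit is invertible. By the triangle identities $i\otimes j$ and $r\otimes i$ are invertible, and hence so are $i\otimes J$ and $J\otimes i$. Dually, $p\otimes J$ and $J\otimes p$ are invertible. It follows that $pi=(i\otimes J)(J\otimes p)$ is invertible. Put $\chi_J=i(pi)^{-1}p$. This idempotent splits through $J$, and $\chi_J\otimes J$ and $J\otimes\chi_J$ are invertible idempotents, hence identities.

Now let $\chi$ and $\chi'$ be any endomorphisms with the defining properties for $J\subseteq D$ and $J'\subseteq D'$, and suppose that $JG=GJ'$. Then $a=\chi\otimes G$ and $b=G\otimes\chi'$ both factor through $J\otimes G\cong G\otimes J'$, on which $\chi$ and $\chi'$ act as the identity. So $a=ab=b$ by \eqref{eq:absorb}. This proves the last assertion, and taking $G=D$ proves uniqueness. Uniqueness gives the two remaining formulas, since $\chi_J\chi_{J'}=\chi_J\otimes\chi_{J'}$ and $J\otimes J'\cong J\cap J'\cong J'\otimes J$.
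\end{proof}

Although $\cat$ is not assumed to be additive, one can form linear combinations of these idempotents. For correspondences $X$ and $Y$ from $A$ to $B$, a \emph{formal map} $X\to Y$ is a finite formal sum $\mathbf x=\sum_Ix_I[I]$, where $I$ runs over ideals of $A$ and each $x_I:X\to Y$ is an adjointable bimodule map. Formal maps are added coefficientwise, and composed bilinearly by the rule $y[I']\cdot x[I]=yx[I'\cap I]$.

\begin{lemma}\label{lem:Phi}
One can assign to each formal map $\mathbf x:X\to Y$ a $2$-morphism $\Phi(\mathbf x):X\to Y$ in $\cat$ so that the following hold.
\begin{enumerate}[\rm(1)]
\item $\Phi(x[A])=x$ and $\Phi(\mathbf y\mathbf x)=\Phi(\mathbf y)\Phi(\mathbf x)$.
\item $\Phi(\mathbf x+z[I])=\Phi(\mathbf x)$ if $z$ vanishes on $IX$.
\item $\Phi(\mathbf x+z[I])=\Phi(\mathbf x+z[A])$ if $z$ factors in $\Corr$ through a correspondence $Z$ with $IZ=Z$.
\item If $X=\bigoplus X_k$ is a finite direct sum with projections $e_k$, then $\Phi(\sum e_k[I_k])$ is an idempotent that splits through $\bigoplus I_kX_k$.
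\item $\Phi(\sum x_I[I])\otimes H=\Phi(\sum(x_I\otimes\id_H)[I])$ for every correspondence $H$ from $B$ to another $C^*$-algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a nonempty finite set, and for $k\in S$ let $I_k$ be an ideal of $A$ and $Z_k$ a correspondence from $A$ to $B$. Write $\widetilde Z$ for $\bigoplus Z_k$ regarded as a correspondence from $A^S$ to $B$, and $\Delta_S$ for $A^S$ regarded as a correspondence from $A$ to $A^S$. Let $J=\bigoplus I_k\subseteq A^S$, and put
\[
d(I_k;Z_k)\coloneqq\Delta_S\otimes\chi_J\otimes\widetilde Z.
\]
This is an idempotent endomorphism of $\bigoplus Z_k$ in $\cat$, which splits through $\bigoplus I_kZ_k$. It has the following properties.
\begin{enumerate}[\rm(i)]
\item For adjointable bimodule maps $g_k:Z_k\to Z'_k$ we have $(\bigoplus g_k)\,d(I_k;Z_k)=d(I_k;Z'_k)\,(\bigoplus g_k)$, and this $2$-morphism depends only on the restrictions of the $g_k$ to $I_kZ_k$. Indeed both sides equal $\Delta_S\otimes\chi_J\otimes\bigoplus g_k$, and $\chi_J$ factors through $J$.
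\item $d(I_k;Z_k)\,d(I'_k;Z_k)=d(I_k\cap I'_k;Z_k)$, by Lemma \ref{lem:chi}.
\item If $I_kZ_k=I'_kZ_k$ for all $k$, then $d(I_k;Z_k)=d(I'_k;Z_k)$. Indeed, with $J'=\bigoplus I'_k$, both $\chi_J\otimes\widetilde Z$ and $\chi_{J'}\otimes\widetilde Z$ equal their product, by \eqref{eq:absorb}.
\item Merging summands that carry the same ideal does not change $d$. Such a merger is described by a surjection $S'\to S$. Let $G$ be $A^{S'}$, regarded as a correspondence from $A^S$ to $A^{S'}$, and use primes for the unmerged data. Then $\Delta_S\otimes G=\Delta_{S'}$, $G\otimes\widetilde Z'=\widetilde Z$ and $JG=GJ'$, so Lemma \ref{lem:chi} applies.
\end{enumerate}

Given $\mathbf x=\sum_{k\in S}x_k[I_k]$, choose factorisations $x_k=g_kh_k$ in $\Corr$ through correspondences $Z_k$. Let $h:X\to\bigoplus Z_k$ and $g:\bigoplus Z_k\to Y$ be the resulting column and row, and define
\[
\Phi(\mathbf x)\coloneqq g\circ d(I_k;Z_k)\circ h.
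\]
We have $g=\sigma\circ\bigoplus g_k$, where $\sigma:Y^S\to Y$ is the sum map. So (i) gives $\Phi(\mathbf x)=\sigma\circ d(I_k;Y)\circ(x_k)_k$, which does not depend on the factorisations. By (iv), terms with the same ideal may be combined. A term with $x_k=0$ may be dropped: take $Z_k=0$, change $I_k$ by (iii), and merge by (iv). Thus $\Phi$ is well defined.

Part (2) follows from (i) on taking $Z_k=X$ and $g_k=x_k$. Part (3) follows from (iii). For (4) take $Z_k=X_k$, so that $g=h=\id$. Part (5) and the formula $\Phi(x[A])=x$ are immediate from the definition.

It remains to treat composition. Let $\mathbf y=\sum_{l\in T}y_l[I'_l]$, so that $\Phi(\mathbf y)=(y_l)_l\circ d(I'_l;Y)\circ\delta$, where $\delta:Y\to Y^T$ is the diagonal. In $\Corr$ we have $\delta\sigma=\sigma'\delta'$, where
\[
\delta'=\textstyle\bigoplus_{k\in S}\delta:Y^S\to Y^{S\times T},\qquad\sigma'=\bigoplus_{l\in T}\sigma:Y^{S\times T}\to Y^T.
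\]
Using (i) to move the idempotents past $\sigma'$ and $\delta'$, then (iv) to index both by $S\times T$, and finally (ii), we obtain
\[
d(I'_l;Y)\,\delta\sigma\,d(I_k;Y)=\sigma'\,d(I'_l\cap I_k;Y)\,\delta'.
\]
Composing with $(y_l)_l$ and $(x_k)_k$ turns the left-hand side into $\Phi(\mathbf y)\Phi(\mathbf x)$. It turns the right-hand side into $\Phi(\mathbf y\mathbf x)$, computed from the factorisations of the maps $y_lx_k$ through $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nogo}}

\begin{proof}[Proof of part (1)]
Let $A=C(S^2)$. Let $F$ be the module of sections of a nontrivial hermitian line bundle on $S^2$, with equal left and right actions, and let $E=A$. If $\phi:F\to E$ were a local adjunction then $\phi^{-1}(1)$ would generate $F$, and so would be a nowhere vanishing section. Hence there is no such $\phi$. We shall show that $F\cong1_A$ in $\cat$, which makes $F$ and $E$ two-sided adjoints.

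Let $I$ be the ideal of functions vanishing on the closed southern hemisphere. Choose sections $u$ and $v$ with $|u|=1$ on the closed northern hemisphere and $|v|=1$ on the closed southern one, and regard them as adjointable bimodule maps $A\to F$. Put
\[
\mathbf w=v[A]+(u-v)[I],\qquad\mathbf w'=v^*[A]+(u^*-v^*)[I].
\]
Let $a=1-|v|^2$ and $b=1-|u|^2$. Then $\mathbf w'\mathbf w$ and $\mathbf w\mathbf w'$ are both given by the expression
\[
(1-a)[A]+a[I]-b[I],
\]
with the functions acting by multiplication on $X=A$ and on $X=F$ respectively. Since $bI=0$, Lemma \ref{lem:Phi}(2) lets us delete the last term. Since $a\in I$, we can write $a=a_1a_2$ with $a_1,a_2\in I$. Multiplication by these functions gives adjointable maps $X\to IX\to X$, so Lemma \ref{lem:Phi}(3) lets us replace $a[I]$ by $a[A]$. What remains is $1[A]$. Therefore $\Phi(\mathbf w)$ and $\Phi(\mathbf w')$ are mutually inverse.
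\end{proof}

For the second part we need a Mayer--Vietoris property.

\begin{lemma}\label{lem:MV}
Assume the hypotheses of Theorem \ref{thm:nogo}(2). If $I_1$ and $I_2$ are ideals with $I_1+I_2=A$, and $I_0=I_1\cap I_2$, then $I_1\oplus I_2\cong A\oplus I_0$ in $\cat$.
\end{lemma}

\begin{proof}
On $A\oplus A$ let $e_1,e_2$ be the coordinate projections and $\tau$ the flip. Put
\[
\mathbf d=e_1[I_1]+e_2[I_2],\qquad\mathbf d'=e_1[A]+e_2[I_0],\qquad\mathbf w=\tau[A]+(1-\tau)[I_1].
\]
Multiplying out gives $\mathbf w^2=1[A]$ and
\[
\mathbf w\mathbf d\mathbf w=e_1[I_1]+e_1[I_2]-e_1[I_0]+e_2[I_0].
\]
If $X$ is a Hilbert space representation of $A$, then the projection $P_I$ onto $IX$ is a $2$-morphism of $\Corr$. Writing $x_I=x_IP_I+x_I(1-P_I)$ and using parts (1)--(3) of Lemma \ref{lem:Phi}, we find that $\Phi(\sum x_I[I])=\sum x_IP_I$ for formal maps out of $X$. Since $P_{I_1}+P_{I_2}-P_{I_0}=1$, part (5) of that lemma shows that $\Phi(\mathbf w\mathbf d\mathbf w)\otimes H=\Phi(\mathbf d')\otimes H$ for every representation $H$ of $A$. By hypothesis, then, $\Phi(\mathbf w\mathbf d\mathbf w)=\Phi(\mathbf d')$. So the idempotents $\Phi(\mathbf d)$ and $\Phi(\mathbf d')$ are conjugate, and the objects through which they split are isomorphic. By Lemma \ref{lem:Phi}(4) these are $I_1\oplus I_2$ and $A\oplus I_0$.
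\end{proof}

\begin{proof}[Proof of part (2)]
Let $p_1,\dots,p_4$ be projections of infinite rank and with sum $1$ on a separable Hilbert space $V$, and let $K=\K(V)$. Define
\[
I_1=K+\CC(p_1+p_2),\qquad I_2=K+\CC(p_3+p_4),\qquad A=I_1+I_2,
\]
so that $I_0=K$. Inside $\Ad(V)^3$ define
\[
f_1=(p_1,p_2,0),\qquad f_2=(p_3,p_4,p_4),\qquad C_k=K^3+\CC f_k,\qquad C=C_1+C_2.
\]
The algebra $A$ acts diagonally by multipliers of $C$, with $I_kC=C_k$ for $k=1,2$ and $I_0C=K^3$. Tensoring the isomorphism of Lemma \ref{lem:MV} with ${}_AC_C$, we see that the correspondences
\[
F'=C_1\oplus C_2\qquad\text{and}\qquad F=C\oplus K^3
\]
from $A$ to $C$ are isomorphic in $\cat$. It suffices to show that $F'$ has a local adjoint $E$, and that $F$ has none.

The formulas $\epsilon_1(c)=c_1+c_2+c_3$ and $\epsilon_2(c)=2c_1+c_2+c_3$ define positive bimodule maps $\epsilon_k:C_k\to A$, because $\epsilon_1(f_1)=p_1+p_2$ and $\epsilon_2(f_2)=2(p_3+p_4)$. Each map $\eta\epsilon_k-\id$ is completely positive. By Theorem \ref{thm:sharp}, $c\mapsto q(c^*)$ is a local adjunction from ${}_A(C_k)_C$ to ${}_C(C_k^{\epsilon_k})_A$. So $E=C_1^{\epsilon_1}\oplus C_2^{\epsilon_2}$ is a local adjoint of $F'$.

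Suppose that $F$ had a local adjoint. Restricting the map \eqref{eq:epsphi} to the corner $C$ of $\K_C(F)$ would give a faithful positive bimodule map $\epsilon:C\to A$. On the $i$th copy of $K$ this is a bounded $K$-bimodule map, and so it is multiplication by a scalar $w_i$. Faithfulness gives $w_i>0$. Since $\epsilon(c)k=\epsilon(ck)$ for all $k\in K$, we have $\epsilon(c)=\sum w_ic_i$ on the whole of $C$. Now $\epsilon(f_1)=w_1p_1+w_2p_2$ lies in $A$ only if $w_1=w_2$, and $\epsilon(f_2)=w_1p_3+(w_2+w_3)p_4$ lies in $A$ only if $w_1=w_2+w_3$. Hence $w_3=0$, a contradiction.
\end{proof}

\begin{thebibliography}{CHJP22}

\bibitem[AH10]{AH} S.~Abramsky and C.~Heunen. $H^*$-algebras and nonunital Frobenius algebras: first steps in infinite-dimensional categorical quantum mechanics. arXiv:1011.6123, 2010.

\bibitem[BDH88]{BDH} M.~Baillet, Y.~Denizeau, and J.-F.~Havet. Indice d'une esp\'erance conditionnelle. \emph{Compositio Math.}, 66:199--236, 1988.

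\bibitem[BLM04]{BLM} D.~P.~Blecher and C.~Le~Merdy. \emph{Operator algebras and their modules: an operator space approach}. Oxford University Press, 2004.

\bibitem[CCH18]{CCH} P.~Clare, T.~Crisp, and N.~Higson. Adjoint functors between categories of Hilbert $C^*$-modules. \emph{J. Inst. Math. Jussieu}, 17:453--488, 2018.

\bibitem[CHJP22]{CHJP} Q.~Chen, R.~Hern\'andez Palomares, C.~Jones, and D.~Penneys. Q-system completion for $C^*$ 2-categories. \emph{J. Funct. Anal.}, 283, 2022. arXiv:2105.12010.

\bibitem[Cri21]{Crisp} T.~Crisp. Frobenius $C^*$-algebras and local adjunctions of $C^*$-correspondences. arXiv:2108.08345, version of August 2021.

\bibitem[Dix77]{Dixmier} J.~Dixmier. \emph{$C^*$-algebras}. North-Holland, 1977.

\bibitem[FK98]{FK} M.~Frank and E.~Kirchberg. On conditional expectations of finite index. \emph{J. Operator Theory}, 40:87--111, 1998.

\bibitem[GJF19]{GJF} D.~Gaiotto and T.~Johnson-Freyd. Condensations in higher categories. arXiv:1905.09566, 2019.

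\bibitem[HK16]{HK} C.~Heunen and M.~Karvonen. Monads on dagger categories. \emph{Theory Appl. Categ.}, 31:1016--1043, 2016.

\bibitem[Joh02]{Johnstone} P.~T.~Johnstone. \emph{Sketches of an elephant: a topos theory compendium}, Vol.~1. Oxford University Press, 2002.

\bibitem[KPW04]{KPW} T.~Kajiwara, C.~Pinzari, and Y.~Watatani. Jones index theory for Hilbert $C^*$-bimodules and its equivalence with conjugation theory. \emph{J. Funct. Anal.}, 215:1--49, 2004.

\bibitem[Lan95]{Lance} E.~C.~Lance. \emph{Hilbert $C^*$-modules}. Cambridge University Press, 1995.

\bibitem[Lau06]{Lauda} A.~D.~Lauda. Frobenius algebras and ambidextrous adjunctions. \emph{Theory Appl. Categ.}, 16:84--122, 2006.

\bibitem[Mor65]{Morita} K.~Morita. Adjoint pairs of functors and Frobenius extensions. \emph{Sci. Rep. Tokyo Kyoiku Daigaku Sect.~A}, 9:40--71, 1965.

\bibitem[Poi20]{Poinsot} L.~Poinsot. Hilbertian Frobenius algebras. arXiv:2003.04149, 2020.

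\bibitem[Vic11]{Vicary} J.~Vicary. Categorical formulation of finite-dimensional quantum algebras. \emph{Comm. Math. Phys.}, 304:765--796, 2011.

\bibitem[Xu26]{Xu} Z.~Xu. Discrete $C^*$-Frobenius algebras and infinite-index extensions in algebraic quantum field theories. arXiv:2609.14961, 2026.

\end{thebibliography}

\end{document}
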